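\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sect}[1]{\par\bigskip\underline{#1}\par\bigskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf OPTIMAL BOUNDS AND ALL UNIVERSAL VALUES FOR CONDUCTIVITY}
\centerline{\bf OF 2D INTERCHANGEABLE HETEROPHASE SYSTEMS}

\bigskip

\begin{quote}
\footnotesize
We consider 2D $N$-phase conductors whose effective conductivity $\sigma_e$ is
symmetric in the phases and does not change when identical phases are merged.
Duality is known to fix $\sigma_e$ at special points. We show that it
determines the exact range of $\sigma_e$ for every $N$, at all concentrations
and partial conductivities. The ends of the range are the extreme roots of an
explicit one-parameter family of algebraic equations, and every value between
them is realized by an isotropic random cell material. The range shrinks to a
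point only at the known fixed points of duality. For two phases the optimal
bounds are Bruggeman's formula and $(\av{\sigma}/\av{\sigma^{-1}})^{1/2}$. The
bounds also hold for the square random resistor network, where they give
$\sigma_e\le 2p-1$ for bond percolation with $p\ge1/2$.
\end{quote}

\bigskip
\centerline{PACS: 72.80.Ng, 72.80.Tm}

\sect{1. Introduction}

On large scales, a flat conductor made of $N$ isotropic phases with
conductivities $\sigma_i$ and concentrations $x_i$ behaves as a homogeneous
one. Its effective conductivity $\sigma_e$ generally depends on how the phases
are arranged. The classical exception is due to Keller and Dykhne \cite{1,2}:
for two statistically equivalent phases at equal concentrations, duality gives
$$
\sigma_e=\sqrt{\sigma_1\sigma_2}. \eqno(1)
$$
The same argument gives $\sigma_e=\sigma_0$ when the random field
$\ln(\sigma/\sigma_0)$ has the same law as its negative \cite{2,3}.
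Bulgadaev \cite{4} studied $N$-phase systems whose $\sigma_e$ is symmetric in
the phases and is unchanged when equal phases are merged. He obtained
$\sigma_e=\sigma_0$ whenever the phases can be grouped into pairs $(i,j)$ with
$$
x_i=x_j,\qquad \sigma_i\sigma_j=\sigma_0^2, \eqno(2)
$$
where an unpaired phase must have conductivity $\sigma_0$. He also showed that
products of inversions and permutations have no other fixed points. Two
questions remain. Can $\sigma_e$ be independent of the structure at other
points, for a reason other than symmetry? And which values can it take away
from the set (2), which has measure zero?

The systems in question are essentially the infinitely interchangeable mixtures
of Bruno \cite{5}. They include the cell materials of Miller \cite{6} and
random resistor networks. The bounds known to us for them use finitely many
terms of the weak-contrast expansion, as do the Hashin--Shtrikman bounds
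\cite{7} and the fourth-order bounds of Milton \cite{8} and of Bruno and Golden
\cite{9}. These leave a gap even at the point (1). For the square network, the
difference between $\sigma_e$ and the effective medium (EM) approximation
\cite{10} was computed at weak contrast by Luck \cite{11} and by Fel and Khanin
\cite{12}.

This letter answers both questions. For $0\le u\le1$ put
$$
F_u(s)=\sum_{i=1}^N \frac{x_it_i}{1-u^2t_i^2},\qquad
t_i=\frac{\sigma_i-s}{\sigma_i+s}, \eqno(3)
$$
and let $s(u)$ be the positive root of $F_u(s)=0$. We prove that, for any $N$
and any contrast,
$$
s_-\le\sigma_e\le s_+,\qquad
s_-=\min_{0\le u\le1}s(u),\quad s_+=\max_{0\le u\le1}s(u), \eqno(4)
$$
that every value strictly between $s_-$ and $s_+$ occurs, and that $s_-=s_+$
only under (2). The equation $F_u=0$ itself is the old EM equation for randomly
oriented ellipses \cite{13}. The new point is that its roots bound all systems
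of the class. To show this we invert the conductivities one small phase at a
time, and find that every step changes the energy in the same direction.

\sect{2. Symmetry, duality and variation of one phase}

By a \emph{geometry} we mean a partition of the plane into phases whose
indicator functions $\chi_i({\bf r})$ form a stationary ergodic random field,
with $\av{\chi_i}=x_i>0$. Stationarity under a lattice of shifts is enough. In
that case $\av{\cdot}$ includes the average over a unit cell, so periodic
structures are allowed. Unless stated otherwise, $0<\sigma_i<\infty$. With
$\sigma({\bf r})=\sum_i\sigma_i\chi_i({\bf r})$, the effective tensor is
defined by
$$
\Phi\equiv e\cdot\hat\sigma_e e=\min_{v\in{\cal E}}\av{\sigma|e+v|^2},
\eqno(5)
$$
where $e$ is a unit vector and ${\cal E}$ is the Hilbert space of stationary,
square-integrable, curl-free fields with zero mean. For a fixed geometry,
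$\Phi$ is a minimum of linear functions of $\{\sigma\}$ with nonnegative
coefficients. Hence it is concave, nondecreasing and homogeneous of degree 1,
and $\Phi\le\max_i\sigma_i$. For every geometry and every constant $s>0$ the
duality relation holds \cite{1,2,14}:
$$
\hat\sigma_e[s^2/\sigma]=
\frac{s^2\,\hat\sigma_e[\sigma]}{\det\hat\sigma_e[\sigma]}. \eqno(6)
$$
We write $\sigma_e=(\det\hat\sigma_e)^{1/2}$. For an isotropic system this is
the usual effective conductivity, but the proof of (4) will not need isotropy.

An \emph{interchangeable system} assigns a geometry to each $N$ and each set
$\{x\}$, independently of the conductivities, in such a way that
$\hat\sigma_e$ does not change

(i) when the pairs $(x_i,\sigma_i)$ are permuted;

(ii) when phases of equal conductivity are replaced by one phase carrying their
total concentration.

\noindent
These are the symmetry and reduction conditions of \cite{4}. Phases of zero
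concentration are omitted. The main example is a \emph{cell material}: one
takes a stationary ergodic partition of the plane into bounded cells and gives
each cell, independently, the phase $i$ with probability $x_i$. Independence is
not assumed in the proof of (4).

Define
$$
g_u(y)=\frac{t}{1-u^2t^2},\qquad t=\frac{y-1}{y+1},\qquad y>0. \eqno(7)
$$
This function is strictly increasing in $y$, and $g_u(1/y)=-g_u(y)$. Since
$F_u(s)=\sum_ix_ig_u(\sigma_i/s)$, the function $F_u$ is strictly decreasing in
$s$. Its root $s(u)$ is therefore unique, lies between the least and the
greatest $\sigma_i$, and is continuous in $u$.

We need two properties of $\Phi$. The first concerns the inversion of a single
phase. Fix a geometry, a number $s>0$ and the conductivities of all phases but
one. Let $z$ be the conductivity of that phase and $\chi$ its indicator.
\emph{There is a finite nonnegative measure $\rho$ on $[0,1]$, independent of
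$z$, such that}
$$
\Phi(z)-\Phi(s^2/z)=\int_0^1 g_u(z/s)\,\rho(du). \eqno(8)
$$
This follows from the spectral representation of \cite{15,16}, which we derive
for an inhomogeneous background. Let $\sigma^0({\bf r})$ be the conductivity at
$z=s$, and use the scalar product $(v,w)=\av{\sigma^0\,v\cdot w}$. Let $\Gamma$
be the orthogonal projector onto ${\cal E}$. The minimizing field at $z=s$ is
$E=e-\Gamma e$, which is orthogonal to ${\cal E}$. Since
$\sigma=\sigma^0(1+h\chi)$ with $h=z/s-1>-1$, we have
$$
\Phi(z)=\Phi(s)+\min_{v\in{\cal E}}\{(v,v)+h\,(\chi(E+v),E+v)\}.
$$
At the minimum $v=-h\Gamma w$, where $w=\chi(E+v)$. Thus $(1+hB)w=\chi E$,
where $B=\chi\Gamma\chi$ is self-adjoint and $0\le B\le1$. Moreover
$(v,v)=-h(w,v)$, so the minimum equals $h(w,E)$. If $\nu$ is the spectral
measure of $B$ for the vector $\chi E$, then
$$
\Phi(z)-\Phi(s)=\int_0^1\frac{h\,\nu(d\ell)}{1+h\ell}
=\int_0^1\frac{2t\,\nu(d\ell)}{1+(2\ell-1)t},\qquad t=\frac{z-s}{z+s}.
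\eqno(9)
$$
The inversion $z\to s^2/z$ reverses the sign of $t$. Subtracting the two
expressions gives (8), with $\rho$ the image of $4\nu$ under the map
$\ell\to|2\ell-1|$.

The second property is that \emph{in an interchangeable system $\Phi$ is
continuous in $\{x\}$ wherever all $x_i>0$.} Let $\{x'\}$ be obtained from
$\{x\}$ by moving a small concentration $\delta$ from phase $i$ to phase $j$.
Exchanging $\{x\}$ and $\{x'\}$ if necessary, we may assume
$\sigma_i\le\sigma_j$. Let $m$ be the largest integer with $m\delta<x_i$. Split
phase $i$ into $m$ phases of concentration $\delta$ and a remainder, and let
$\Psi(z_1,\dots,z_m)$ be $\Phi$ as a function of the conductivities of these
$m$ phases. It is concave, and it is symmetric by (i). By (ii),
$\Phi(x)=\Psi(\sigma_i,\dots,\sigma_i)$ and
$\Phi(x')=\Psi(\sigma_j,\sigma_i,\dots,\sigma_i)$. Therefore
$$
\Phi(x)\le\Phi(x')\le\Psi(\bar z,\dots,\bar z)\le
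\frac{\bar z}{\sigma_i}\,\Phi(x),\qquad
\bar z=\sigma_i+\frac{\sigma_j-\sigma_i}{m}. \eqno(10)
$$
The first step uses monotonicity, the second symmetry and concavity, and the
third monotonicity and homogeneity. As $\delta\to0$ we have $m\to\infty$,
uniformly while the concentrations stay away from zero. Two nearby sets $\{x\}$
are connected by at most $N-1$ small moves of this kind, and continuity
follows.

\sect{3. General $N$-phase case}

\emph{A. Every interchangeable system satisfies the bounds} (4).

\medskip

Take $s=s_-$, so that $F_u(s)\ge0$ for all $u$. Consider the geometry that the
system assigns to $n$ phases of equal concentration $1/n$, and denote its
energy (5) by $\Phi_n(z_1,\dots,z_n)$. Let $Z_1,\dots,Z_n$ be independent
random numbers, each equal to $\sigma_i$ with probability $x_i$. Put
$Z_k^*=s^2/Z_k$, and let ${\sf E}$ denote the average over these numbers.

We replace $Z_k$ by $Z_k^*$ one at a time, as in Lindeberg's proof of the
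central limit theorem. At the $k$-th step, the measure $\rho_k$ in (8) depends
on the other $n-1$ conductivities but not on $Z_k$. Averaging first over $Z_k$
gives
$$
{\sf E}\,\Phi_n(Z_1^*,..,Z_{k-1}^*,Z_k,..,Z_n)-
{\sf E}\,\Phi_n(Z_1^*,..,Z_k^*,Z_{k+1},..,Z_n)
={\sf E}\int_0^1F_u(s)\,\rho_k(du)\ge0. \eqno(11)
$$
Summing over $k$, we get ${\sf E}\,\Phi_n(\{Z\})\ge{\sf E}\,\Phi_n(\{Z^*\})$.

Let $X_i$ be the fraction of the $n$ draws that gave $\sigma_i$. By (i) and
(ii), $\Phi_n(\{Z\})=\Phi(\{X\},\{\sigma\})$ and
$\Phi_n(\{Z^*\})=\Phi(\{X\},\{s^2/\sigma\})$. As $n\to\infty$, $X_i\to x_i$ by
the law of large numbers. Since $\Phi$ is bounded and continuous at $\{x\}$, we
may pass to the limit. With (6) this gives
$$
e\cdot\hat\sigma_e[\sigma]e\ \ge\ e\cdot\hat\sigma_e[s^2/\sigma]e
=\frac{s^2}{\det\hat\sigma_e[\sigma]}\;e\cdot\hat\sigma_e[\sigma]e. \eqno(12)
$$
Hence $\sigma_e\ge s_-$. For $s=s_+$ we have $F_u(s)\le0$ for all $u$, the
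inequalities (11) and (12) are reversed, and $\sigma_e\le s_+$. This proves A.

For cell materials, (4) extends to any distribution of $\sigma$ on a compact
subset of $(0,\infty)$, with the sum in (3) replaced by an integral. Indeed,
rounding $\sigma$ up to a power of $1+\eta$ leaves finitely many phases, and
changes $\sigma_e$ and each $s(u)$ by a factor of at most $1+\eta$.

\medskip

\emph{B. For given $\{x\}$ and $\{\sigma\}$, every number in the open interval
$(s_-,s_+)$ is the effective conductivity of an isotropic cell material.}

\medskip

The realization of EM schemes by hierarchies of inclusions is due to Milton
\cite{17} and Avellaneda \cite{18}. We give a direct variational version of
their idea, in which all cells receive their phases independently.

Fix $u<1$ and put $s=s(u)$. Let $D$ be an ellipse with axes along the
coordinate vectors $e_1,e_2$ and with depolarization factors
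$\ell_{1,2}=(1\pm u)/2$. Its axis ratio is $(1-u):(1+u)$. Let $\sigma=z$ in $D$
and $\sigma=a$ outside. The classical solution with a uniform field inside $D$
gives
$$
\sum_{k=1}^2\inf_\varphi\int(\sigma|e_k+\nabla\varphi|^2-a)\,d^2r
=|D|\sum_{k=1}^2\frac{a(z-a)}{a+\ell_k(z-a)}=4a|D|\,g_u(z/a). \eqno(13)
$$
Here $\varphi$ runs over compactly supported, continuous, piecewise affine
functions. Their gradients are dense among square-integrable gradients.

A \emph{tile} is a partition of a square $Q$, up to a null set, into countably
many ellipses similar to $D$, which is invariant under a quarter-turn about the
centre of $Q$. Tiles exist: fill one quarter of $Q$ by Vitali's covering
theorem and rotate it. Give the cells of a tile $P$ independent phases with
probabilities $x_i$. The expectation of
$$
\min_{\varphi\in H_0^1(Q)}\frac1{|Q|}\int_Q\sigma|e+\nabla\varphi|^2\,d^2r
$$
is a quadratic form in $e$ that is invariant under a quarter-turn. It therefore
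equals $w(P)|e|^2$, with $w(P)$ independent of the size of $Q$. Define $w^*(P)$
in the same way for the conductivities $s^2/\sigma_i$. Repeating $P$
periodically, with independent phases in all cells, gives an isotropic cell
material. The minimizers in the separate squares join into a trial field for
(5). Together with (6), this gives
$$
s^2/w^*(P)\le\sigma_e\le w(P). \eqno(14)
$$

We claim that $a=\inf_P\max\{w(P),w^*(P)\}$ does not exceed $s$. Suppose that
$a>s$. Then
$$
\sum_ix_i\,g_u(\sigma_i/a)<F_u(s)=0,\qquad
\sum_ix_i\,g_u(s^2/(a\sigma_i))<-F_u(s)=0.
$$
For $z=\sigma_i$ choose functions $\varphi_{ik}$ that nearly attain the infima
in (13), and for $z=s^2/\sigma_i$ choose $\varphi^*_{ik}$ likewise. Let $Q$ be
a square containing $D$ and the supports of all these functions. Put
$$
R(b)=\frac1{2|Q|}\sum_{i,k}x_i\Big(\sigma_i\int_D|e_k+\nabla\varphi_{ik}|^2
+b\int_{Q\setminus D}|e_k+\nabla\varphi_{ik}|^2\Big), \eqno(15)
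$$
and define $R^*(b)$ in the same way from $s^2/\sigma_i$ and $\varphi^*_{ik}$.
If the trial functions are accurate enough, (13) gives $R(a)<a$ and $R^*(a)<a$.
By continuity there is $b>a$ with $R(b)<a$ and $R^*(b)<a$. By the definition of
$a$, there is a tile $P$ with $w(P)\le b$ and $w^*(P)\le b$.

Up to a null set, divide $Q\setminus D$ into countably many squares on each of
which all the $\varphi_{ik}$ and $\varphi^*_{ik}$ are affine. Put a scaled copy
of $P$ in each small square, and keep $D$ as one cell. When $D$ has phase $i$,
use the trial function $\varphi_{ik}$, and add to it in each small square the
minimizer for the constant field $e_k+\nabla\varphi_{ik}$. The corrections
vanish on the boundaries of the small squares and have finite total energy, so
the result lies in $H^1_0(Q)$. The phases in the small squares are independent
of the phase of $D$. Hence the expected energy per unit area, averaged over
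$k=1,2$, is at most $R(b)$. For the inverted conductivities it is at most
$R^*(b)$.

Now rotate this partition of $Q$ about a corner through the four multiples of a
right angle. The four copies form a tile $P'$. Joining their trial functions
gives $w(P')\le R(b)<a$ and $w^*(P')\le R^*(b)<a$, which contradicts the
definition of $a$. Thus $a\le s$, and by (14) there are isotropic cell
materials with $\sigma_e$ arbitrarily close to $s(u)$.

Finally let $s_-<\sigma_*<s_+$. Since $s(u)$ is continuous, there are
$u_0,u_1<1$ with $s(u_0)<\sigma_*<s(u_1)$. So there are tiles $P_0$ and $P_1$
whose materials have $\sigma_e<\sigma_*$ and $\sigma_e>\sigma_*$ respectively.
In each square of a lattice place, independently, $P_1$ with probability
$\lambda$ and $P_0$ otherwise. This is again an isotropic cell material. We can
realize all $\lambda$ on one probability space, so that the local
conductivities $\sigma^\lambda$ and $\sigma^{\lambda'}$ differ with probability
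at most $|\lambda-\lambda'|$. If $E^\lambda$ is the minimizing field in (5),
then
$$
\sigma_e(\lambda)-\sigma_e(\lambda')=
\av{(\sigma^\lambda-\sigma^{\lambda'})\,E^\lambda\cdot E^{\lambda'}}.
$$
The fields are bounded in mean square, so the right side tends to zero as
$\lambda'\to\lambda$ by the Cauchy--Schwarz inequality. Thus
$\sigma_e(\lambda)$ is continuous and takes the value $\sigma_*$. This proves B.

\medskip

\emph{C. Let the $\sigma_i$ be distinct. All isotropic interchangeable systems
have the same $\sigma_e$ at $(\{x\},\{\sigma\})$ if and only if the pairing}
(2) \emph{holds. This is also equivalent to $s(u)$ taking the same value at $N$
different points $u$.}

\medskip

If $\sigma_e$ is the same for all systems, then $s(u)$ is constant by B. Next
suppose that $s(u)=\sigma_0$ at $N$ different points, and evaluate the $t_i$ at
$s=\sigma_0$. The product $F_u(\sigma_0)\prod_i(1-u^2t_i^2)$ is a polynomial in
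$v=u^2$ of degree at most $N-1$ with $N$ zeros. Hence
$$
\sum_{i=1}^N\frac{x_it_i}{1-vt_i^2}\equiv0 \eqno(16)
$$
as a rational function of $v$. For each $t_i\ne0$ the pole at $v=t_i^{-2}$ must
cancel. As the $t_i$ are distinct, this requires a phase $j$ with $t_j=-t_i$
and $x_j=x_i$, which is (2). A phase with $t_i=0$ has $\sigma_i=\sigma_0$.
Conversely, under (2) the terms of $F_u(\sigma_0)$ cancel in pairs for every
$u$. Then $s_-=s_+=\sigma_0$, and A gives $\sigma_e=\sigma_0$. This proves C and
recovers the result of \cite{4} as the degenerate case of (4).

\sect{4. Explicit bounds and checks for random heterophase systems}

Three approximate formulas were tested against (2) in \cite{4}: the EM value
$\sigma_{EM}$, the formula for a random parquet of laminates, and the geometric
mean $\prod_i\sigma_i^{x_i}$ (see also \cite{19}). All three are values of
$s(u)$. The equation $F_0=0$ is the EM equation, and $g_1(y)=(y-1/y)/4$, so
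$$
s(0)=\sigma_{EM},\qquad s(1)=\sqrt{\av{\sigma}/\av{\sigma^{-1}}}. \eqno(17)
$$
Also $\int_0^1g_u(y)\,du=\frac12\ln y$. Thus at $s=\prod_i\sigma_i^{x_i}$ the
function $F_u(s)$ has zero mean in $u$ and must vanish for some $u$. In
particular, all three formulas reproduce the exact value at the points (2), for
every $N$.

The bounds become explicit when $s(u)$ is monotone. Let $\gamma_i$ be the
$i$-th term of (3). At a root, $\sum_i\gamma_i=0$, and
$$
\frac{\partial F_u}{\partial(u^2)}=\sum_i\gamma_i\,\frac{t_i^2}{1-u^2t_i^2}.
$$
This derivative is positive if $t_1>0$ and $-t_1<t_j<0$ for all $j>1$. If these
inequalities hold at every root, $s(u)$ is strictly increasing. The inversion
$\sigma_i\to1/\sigma_i$ sends $s(u)$ to $1/s(u)$ and gives the corresponding
decreasing cases.

Let $N=2$ and $\sigma_1>\sigma_2$. For $x_1<x_2$, the equality
$\gamma_1=-\gamma_2$ forces $t_1>|t_2|$, so $s(u)$ increases. For $x_1>x_2$ it
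decreases. Hence for $x_1\ge1/2$ the optimal bounds are
$$
\sqrt{\sigma_1\sigma_2\,\frac{x_1\sigma_1+x_2\sigma_2}{x_1\sigma_2+x_2\sigma_1}}
\ \le\ \sigma_e\ \le\ \Delta+\sqrt{\Delta^2+\sigma_1\sigma_2},\qquad
\Delta=\tfrac12(x_1-x_2)(\sigma_1-\sigma_2). \eqno(18)
$$
For $x_1\le1/2$ both inequalities are reversed. At $x_1=1/2$ the two sides meet
in (1). That these two formulas err in opposite directions near the percolation
limit was suggested in \cite{19}.

Now put $\sigma_1=1$, $x_1=p$, $q=1-p$, and let $\sigma_2\to0$. Since (5) is
monotone in $\sigma_2$, a conductor--insulator mixture satisfies
$$
\sigma_e\le\max\{2p-1,\,0\}. \eqno(19)
$$
For comparison, the Hashin--Shtrikman bound is $p/(2-p)$. Milton's fourth-order
bound \cite{8} is $p(1-\zeta)/(1+q-p\zeta)$, where $\zeta$ is the three-point
parameter of the insulator. For cell materials $\zeta$ ranges between $q$ and
$p$ \cite{20}, so for $p\ge1/2$ the resulting shape-independent bound is
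$p^2/(1+q^2)$. It exceeds (19) by $2q^3/(1+q^2)$. At $p=0.6$ the three bounds
are $0.43$, $0.31$ and $0.20$, and at $p=1/2$ they are $1/3$, $1/5$ and $0$.

Let $N=3$, $x_i=1/3$ and $\sigma_1\ge\sigma_2\ge\sigma_3$. It was noted in
\cite{4} that the fixed-point argument does not determine $\sigma_e$ here in
general. If $\sigma_1\sigma_3>\sigma_2^2$, then $F_u(\sigma_2)>0$, so
$t_2,t_3<0$ at every root. The equality $\gamma_1=|\gamma_2|+|\gamma_3|$ then
gives $t_1>|t_2|,|t_3|$, so $s(u)$ increases. The optimal bounds are
$$
\sigma_{EM}\le\sigma_e\le\sqrt{J_1J_3/J_2},\qquad
3\sigma_{EM}^3+J_1\sigma_{EM}^2-J_2\sigma_{EM}-3J_3=0, \eqno(20)
$$
where $J_k$ are the elementary symmetric functions of the $\sigma_i$. The
inequalities are reversed for $\sigma_1\sigma_3<\sigma_2^2$. At
$\sigma_1\sigma_3=\sigma_2^2$ both bounds equal Dykhne's value $\sigma_2$.

In general, intermediate values of $u$ are needed. For $\{\sigma\}=(2,1/3,5)$
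and $\{x\}=(112,108,25)/245$ one finds
$$
F_u(1)=-\frac{18}{7}\,\frac{u^2(1-u^2)}{(9-u^2)(4-u^2)(9-4u^2)}. \eqno(21)
$$
Both formulas (17) give 1 here, while $s(u)<1$ for $0<u<1$. So $s_-<s_+=1$,
and $\sigma_e$ is not universal although the two approximations agree.

We turn to the square resistor network with independent, identically
distributed bonds. It satisfies (i) and (ii), and (5) holds with fields defined
on the bonds. Its tensor $\hat\sigma_e$ is scalar, and it obeys (6) because the
lattice is self-dual \cite{12}. Section 2 and the proof of A therefore apply
unchanged, and (4) and (18)--(20) hold for the network.

This can be checked against the expansion of \cite{12}. With
$\epsilon=\sigma/\av{\sigma}-1$, it reads
$$
\sigma_e-\sigma_{EM}=\av{\sigma}\,(I-1/16)\av{\epsilon^2}\av{\epsilon^3}
+O(\epsilon^6),\qquad I\approx0.0683.
$$
For two phases $\av{\epsilon^3}<0$ exactly when the better conductor is the
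majority phase, so the sign agrees with (18). Fel and Khanin conjectured that
$\sigma_e=\sigma_{EM}$ only under (2). We can prove this in both of the
monotone cases above.

\medskip

\emph{D. Let $s=\sigma_{EM}$, and let $F_u(s)$ have the same strict sign for
all $0<u\le1$. Then on the square network $\sigma_e-\sigma_{EM}$ has this sign.
In particular, for two phases, and for three phases of equal concentration,
$\sigma_e=\sigma_{EM}$ only under} (2).

\medskip

By duality we may take the sign to be positive. On an $L\times L$ torus let
each bond independently take the value $\sigma_i$ with probability
$\lambda x_i$ and the value $s^2/\sigma_i$ with probability $(1-\lambda)x_i$.
At least three of these values are distinct. Otherwise $F_u(s)$ would be a
multiple of a single function $g_u(y)$, and $F_0(s)=0$ would make it vanish
identically. Let $W_L(\lambda)$ be the expected minimal energy per site at unit
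mean field. Periodic approximations converge to the effective conductivity
\cite{21}, so $W_L(1)\to\sigma_e$ and $W_L(0)\to s^2/\sigma_e$ as $L\to\infty$.

Let $E_b$ be the field on the bond $b$. Let $G_{bb'}=G_{b'b}$ be the voltage on
$b'$ when a unit current is passed between the ends of $b$. By the rank-one
update formula, adding $h$ to the conductance of $b'$ changes the total energy,
$E_b$ and $G_{bb}$ respectively by
$$
\tau E_{b'}^2,\qquad -\tau G_{bb'}E_{b'},\qquad -\tau G_{bb'}^2,\qquad
\tau=\frac{h}{1+hG_{b'b'}}. \eqno(22)
$$
The denominator lies between 1 and the ratio of the new conductance to the old
one. Taking $b'=b$, we obtain, as in (9) and (11),
$$
W_L'(\lambda)=\frac{4s}{L^2}\sum_b\av{E_b^2\,F_{u_b}(s)}\ge0,\qquad
u_b=|2sG_{bb}-1|, \eqno(23)
$$
where $E_b$ and $G_{bb}$ are computed with the conductance of $b$ set to $s$.

Let $1/4\le\lambda\le3/4$, and let $c$ denote positive constants independent of
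$L$, $\lambda$ and the configuration. The ends of $b$ are also joined by three
bonds around a plaquette, so a fraction at least $c$ of the unit current avoids
$b$. Hence $|G_{bb'}|\ge c$ for one of the three other bonds $b'$ at a given
end of $b$.

Let the conductance of this $b'$ run through its possible values. The
corresponding numbers $\tau$ are bounded, are at least $c$ apart, and include
0. By (22), both $2sG_{bb}-1$ and $E_b$ are affine in $\tau$, and the slope of
the first has modulus at least $c$. So, for a small enough constant $c'>0$, at
most one value gives $u_b<c'$, and at most one value reduces $|E_b|$ below $c'$
times its original size. A third value does neither, and we assign it to $b'$.

This modification sends boundedly many configurations to any given one, and it
changes probabilities by a bounded factor. Since $F_u(s)\ge c$ for
$c'\le u\le1$, it follows that $\av{E_b^2F_{u_b}(s)}\ge c\av{E_b^2}$. By (22),
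$E_b$ is within a bounded factor of the actual field on $b$. The squares of the
actual fields sum to at least $L^2$, because the mean field has unit length.
Thus $W_L'\ge c$ on $[1/4,3/4]$. Integrating (23) and letting $L\to\infty$
gives $\sigma_e>s^2/\sigma_e$, which proves D.

\sect{5. Conclusion}

For 2D interchangeable systems, duality determines the whole range of
$\sigma_e$ at every $N$, $\{x\}$ and $\{\sigma\}$. The closure of this range is
the interval (4), so no bound for this class that uses only the concentrations
and partial conductivities can be narrower. The interval reduces to a point
exactly at the pairings (2), and there are no other universal values.

The bounds use conditions (i) and (ii) for all $N$. They do not cover a
structure that is symmetric only under permutations of a fixed finite set of
phases, such as a regular three-colour tessellation. Optimality refers to the
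class as a whole and not to one prescribed geometry, such as the square
network. For anisotropic systems we have bounded only $\det\hat\sigma_e$, and
the joint range of its two eigenvalues is not determined here.

\end{document}
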